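\documentclass[a4paper,11pt]{article}
\usepackage{amsmath, amsfonts, amssymb, amsthm}

\newcommand{\Mat}{\operatorname{M}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\card}{\#\,}
\renewcommand{\setminus}{\smallsetminus}
\def\F{\mathbb{F}}
\def\D{\mathbb{D}}
\def\calG{\mathcal{G}}
\def\calV{\mathcal{V}}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}{Remark}

\title{On the affine spaces of units in a simple algebra\\ over an arbitrary field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\D$ be a division algebra of finite dimension $d$ over a field $\F$. We prove that the greatest dimension of an $\F$-affine subspace of $\Mat_n(\D)$ made of invertible matrices is $d\binom{n}{2}+n(d-1)$, whatever the field. For $d>1$, this was known under the assumption $\card\F\geq nd$. We also complete the classification of the extremal spaces for all fields with more than two elements. The proof rests on the existence of a flag adapted to the space, which we reduce to a statement on $2\times 2$ matrices. Adapted vectors also settle two recent conjectures on finite fields: that of de Seguins Pazzis on spaces of triangularizable matrices over $\F_2$ is true, and that of Wigderson on spaces without nilpotent matrices is false.
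\end{abstract}

\section{Introduction}

Throughout, $\F$ is a field and $\D$ is a division ring of finite dimension $d$ over a central subfield $\F$. Subspaces of $\Mat_n(\D)$, and their dimensions, are taken over $\F$. A linear subspace $V$ of $\Mat_n(\D)$ has \emph{trivial spectrum} when $I_n-M$ is invertible for every $M\in V$. The affine subspaces of $\Mat_n(\D)$ that lie in $\GL_n(\D)$ are exactly the sets $A(I_n+V)$, where $A$ is invertible and $V$ has trivial spectrum.

Given $\F$-linear hyperplanes $H_1,\dots,H_n$ of $\D$ that do not contain $1$, we write $H_1\vee\cdots\vee H_n$ for the space of upper triangular matrices whose $i$-th diagonal entry lies in $H_i$ for all $i$. It has trivial spectrum, and its dimension is
$$\alpha(n):=d\binom{n}{2}+n(d-1).$$
For $\D=\F$, no larger space exists. This extends Gerstenhaber's bound \cite{Gerstenhaber} for spaces of nilpotent matrices.

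\begin{theo}[Quinlan \cite{Quinlan}, de Seguins Pazzis \cite{dSPrank}]\label{field}
Over any field $\F$, a trivial spectrum subspace of $\Mat_n(\F)$ has dimension at most $\binom{n}{2}$.
\end{theo}

\noindent The problem for general simple algebras was raised recently, and solved over large fields by means of a version of Atkinson's theorem on primitive spaces of bounded rank matrices.

\begin{theo}[de Seguins Pazzis \cite{dSPunits}]\label{large}
If $\card\F\geq nd$, then a trivial spectrum subspace of $\Mat_n(\D)$ has dimension at most $\alpha(n)$.
\end{theo}

\noindent The spaces of dimension $\alpha(n)$ are classified in \cite{dSPunits} under the same assumption. It is pointed out there that, as soon as $d>1$, even the bound is unknown for an arbitrary finite field. Our main theorem closes this gap.

\begin{theo}\label{main}
For all $\F$, $\D$ and $n$, the greatest dimension of a trivial spectrum subspace of $\Mat_n(\D)$ is $\alpha(n)$.
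\end{theo}

\noindent For instance, if $q$ is a power of the prime $\ell$, then the largest coset of an additive subgroup of $\Mat_n(\F_q)$ that lies in $\GL_n(\F_q)$ has $q^{\binom{n}{2}}(q/\ell)^n$ elements. Here are two further consequences. For $d=1$, the second one is the bound of \cite{Meshulam,dSPrank}.

\begin{cor}\label{algebra}
Let $A$ be a finite-dimensional unital $\F$-algebra whose quotient by its radical is $\prod_i \Mat_{n_i}(\D_i)$, where $\D_i$ is a division algebra of dimension $d_i$. The least codimension of an affine subspace of $A$ made of units is $\sum_i\bigl(d_i\binom{n_i}{2}+n_i\bigr)$.
\end{cor}

\begin{cor}\label{rank}
Let $1\leq k\leq\min(n,p)$. The least codimension of an affine subspace of $\Mat_{n,p}(\D)$ in which every matrix has rank at least $k$ is $d\binom{k}{2}+k$.
\end{cor}

Call a trivial spectrum subspace of $\Mat_n(\D)$ \emph{optimal} when its dimension is $\alpha(n)$. For $\card\F>2$, the optimal spaces are known when $d=1$ \cite{dSPaffine} and when $\F$ is infinite \cite{dSPunits}. The next theorem covers all the other cases.

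\begin{theo}\label{classif}
Assume that $\F$ is finite, $\card\F>2$ and $d\geq 2$. Then every optimal subspace of $\Mat_n(\D)$ is similar to a space $H_1\vee\cdots\vee H_n$.
\end{theo}

\noindent The assumption $\card\F>2$ is needed for every $d\geq2$ (see Remark \ref{exotic}). We do not classify the optimal spaces over $\F_2$.

Our approach comes from the proof of Theorem \ref{field} in \cite{dSPrank}. The key step there produces a basis vector $x$ such that no non-zero element of $V$ has its range spanned by $x$: otherwise $V$ would contain a cycle of elementary matrices, whose sum has a fixed vector. By iteration, some reordering of the basis makes $V$ meet the triangular matrices trivially, and the bound follows from the rank theorem. When $\D\neq\F$, reordering is not enough. Indeed, for $\theta\in\D\setminus\F$, the space $\F\theta E_{1,2}+\F E_{2,1}$ contains a cycle and yet has trivial spectrum. We will therefore look for a suitable flag among all flags. By changing one subspace at a time, we reduce its existence to the case $n=2$, where the degrees involved are small enough for small fields.

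The same kind of vector gives short answers to two other questions on finite fields. The first one was conjectured in \cite{dSPtri3}. By \cite{dSPtri1,dSPtri3}, the same bound holds over every other field that has a quadratic extension, and $\F_2$ was the last open case among those fields.

\begin{theo}\label{triang}
If every matrix of a linear subspace $V$ of $\Mat_n(\F_2)$ is triangularizable over $\F_2$, then $\dim V\leq\binom{n+1}{2}$.
\end{theo}

\noindent Next, Wigderson \cite{Wigderson} conjectured that, for all $q$ and $n$, some subspace of $\Mat_n(\F_q)$ of dimension $\binom{n+1}{2}$ contains no non-zero nilpotent matrix. This is not so.

\begin{theo}\label{nilfree}
If $n\geq 3$ and $q\not\equiv 2 \pmod 3$, then every subspace of $\Mat_n(\F_q)$ of dimension $\binom{n+1}{2}$ contains a non-zero nilpotent matrix.
\end{theo}

\noindent Our proofs use neither Theorem \ref{field} nor Theorem \ref{large}.

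\section{Proving the theorems}

We identify $\Mat_n(\D)$ with $\End(E)$, where $E$ is a right $\D$-vector space of dimension $n$. Lines, planes and hyperplanes of $E$ are taken over $\D$ unless we say otherwise. If $\id-u$ is invertible and $G'\subset G$ are $u$-invariant, then $\id-u$ is bijective on $G$ and on $G'$, hence on $G/G'$. Thus the trivial spectrum property passes to the spaces induced on subquotients.

Let $V$ be a subspace of $\End(E)$ and $x\in E\setminus\{0\}$. We set $Vx:=\{u(x): u\in V\}$. We denote by $V^x$ the space of endomorphisms of $E/x\D$ induced by the $u\in V$ such that $u(x)=0$. We say that $x$, or the line $x\D$, is \emph{$V$-adapted} when $0$ is the only $u\in V$ with $u(E)\subset x\D$ and $u(x)=0$. In that case
\begin{equation}\label{count}
\dim V=\dim Vx+\dim V^x.
\end{equation}
Note that $V$ has trivial spectrum if and only if $x\notin Vx$ for all $x\neq 0$.

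\subsection{Proof of Theorem \ref{main} and of its corollaries}

For a complete flag $\calG=(G_0,\dots,G_n)$ of $E$, set
$$N(\calG):=\{u\in V:\; u(G_j)\subset G_{j-1} \text{ for } 1\leq j\leq n\}.$$
We say that $\calG$ is \emph{$V$-adapted} when $N(\calG)=\{0\}$. The line $G_1$ is then $V$-adapted. Everything will follow from the next result.

\begin{prop}\label{flag}
Every trivial spectrum subspace of $\End(E)$ has an adapted flag.
\end{prop}

\begin{proof}[Proof of Theorem \ref{main}]
Let $V$ have trivial spectrum, and write its elements in a basis that defines an adapted flag. The upper triangular matrices of $V$ form a subspace of codimension at most $d\binom{n}{2}$. Such a matrix is determined by its diagonal. Each diagonal entry ranges over an $\F$-subspace of $\D$ that does not contain $1$. Hence $\dim V\leq d\binom{n}{2}+n(d-1)$. Equality holds for $H_1\vee\cdots\vee H_n$.
\end{proof}

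\begin{proof}[Proof of Corollaries \ref{algebra} and \ref{rank}]
Note that $dn^2-\alpha(n)=d\binom{n}{2}+n$. An element of $A$ is a unit if and only if its image in each $\Mat_{n_i}(\D_i)$ is one, and an affine subspace of $A$ lies in the inverse image of the product of its images. This gives Corollary \ref{algebra}.

For Corollary \ref{rank}, we argue as in \cite{dSPrank}. Let $\calV$ be an affine subspace whose least rank is $r\geq k$, and let $V$ be its translation vector space. After multiplying on both sides by invertible matrices, we may assume that $\calV$ contains $I_r\oplus 0$. By the minimality of $r$, the space $\{M\in\Mat_r(\D): M\oplus 0\in V\}$ has trivial spectrum. Its codimension is thus at least $d\binom{r}{2}+r$, and so is that of $V$. The bound is attained by the matrices whose upper-left block lies in $I_k+H_1\vee\cdots\vee H_k$.
\end{proof}

We now reduce Proposition \ref{flag} to a statement on planes. As in \cite{dSPfew}, the point is to ask for more than one adapted line.

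\begin{prop}\label{plane}
If $n=2$, then every trivial spectrum subspace of $\End(E)$ has at least two adapted lines.
\end{prop}

\noindent The reduction is modelled on the walks along galleries that are customary in the theory of buildings.

\begin{proof}[Proof of Proposition \ref{flag}]
Let $W$ be a space of least dimension among the spaces $N(\calG)$, and assume that $W\neq\{0\}$. Fix a non-zero vector $v$ in the range of some element of $W$. Among the flags $\calG$ with $N(\calG)=W$, choose one for which $i:=\min\{j: v\in G_j\}$ is as large as possible. Since the elements of $W$ map $E$ into $G_{n-1}$, we have $1\leq i\leq n-1$.

Let $U$ consist of the $u\in V$ that leave $G_{i+1}$ invariant and satisfy $u(G_j)\subset G_{j-1}$ for all $j\notin\{i,i+1\}$. Each $u\in U$ induces an endomorphism $\overline{u}$ of the plane $P:=G_{i+1}/G_{i-1}$, and these form a trivial spectrum space $\overline{U}$. For a line $L$ of $P$, let $\calG^L$ be the flag obtained from $\calG$ by replacing $G_i$ with the inverse image of $L$. Then
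$$N(\calG^L)=\{u\in U:\; \overline{u}(P)\subset L \text{ and } \overline{u}(L)=\{0\}\}.$$
By Proposition \ref{plane}, there is a $\overline{U}$-adapted line $L\neq G_i/G_{i-1}$. For this line,
$$N(\calG^L)=\{u\in U:\overline{u}=0\}\subset N(\calG)=W,$$
and equality holds by the choice of $W$. However, the class of $v$ spans $G_i/G_{i-1}$, so $v$ does not belong to the $i$-th space of $\calG^L$. This contradicts the choice of $\calG$.
\end{proof}

\subsection{Proof of Proposition \ref{plane}}\label{planesection}

Let $V\subset\Mat_2(\D)$ have trivial spectrum. It suffices to find an adapted line that differs from a given line, and we may assume that the latter is spanned by $(1,0)^T$. We use a subscript $\Omega$ for the extension of scalars from $\F$ to a field $\Omega$. The first lemma is the classical maximal rank argument that goes back to Flanders \cite{Flanders}.

\begin{lemma}\label{generic}
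Let $\Omega$ be an infinite extension of $\F$, and let $\rho$ be the greatest value of $\dim_\Omega V_\Omega z$ for $z\in E_\Omega$. Then every $x\in E\setminus\{0\}$ such that $\dim Vx=\rho$ is $V$-adapted.
\end{lemma}

\begin{proof}
Otherwise, some $u\in V$ with $u(x)=0$ has range $x\D$. Choose $z\in E$ with $u(z)=x$, and a basis $u_1(x),\dots,u_\rho(x)$ of $Vx$, with $u_j\in V$. As $x\notin Vx$, the vectors
$$u_1(x+sz),\;\dots,\;u_\rho(x+sz),\;x$$
are linearly independent for $s=0$, hence for some $s\in\Omega\setminus\{0\}$. They all lie in $V_\Omega(x+sz)$, because $u(x+sz)=sx$. This contradicts the definition of $\rho$.
\end{proof}

\paragraph{Case 1: $\F$ is infinite.} Take $\Omega=\F$. The vectors $x$ with $\dim Vx=\rho$ form a non-empty Zariski open subset of the $\F$-space $E$, so one of them lies outside the given line.

\vskip 2mm
In the other cases, $\F$ has finite cardinality $q$, and $\D$ is a field by Wedderburn's theorem. We write $\Tr$ for the trace from $\D$ to $\F$, and $\Omega$ for an algebraic closure of $\D$. The map $\tau\mapsto\widehat{\tau}:=(\tau,\tau^q,\dots,\tau^{q^{d-1}})$ identifies the algebra $\D_\Omega$ with $\Omega^d$. It thus identifies $(\D^2)_\Omega$ with $(\Omega^2)^d$, and $\Mat_2(\D)_\Omega$ with $\Mat_2(\Omega)^d$.

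\begin{lemma}\label{frob}
Assume that $q\geq 3$. Let $\Delta\in\Omega[t_0,\dots,t_{d-1}]$ be non-zero, with degree at most $2$ in each variable. Then $\Delta(\widehat{\tau})\neq 0$ for some $\tau\in\D$.
\end{lemma}

\begin{proof}
By the uniqueness of expansions in base $q$, the substitution $t_i=t^{q^i}$ sends distinct monomials of $\Delta$ to distinct powers of $t$, with exponents less than $q^d$. The resulting polynomial is non-zero and has fewer than $\card\D$ roots.
\end{proof}

\paragraph{Case 2: $\F$ is finite and $q\geq3$.} For $t\in\Omega^d$, let $z(t)\in(\Omega^2)^d$ have components $(t_i,1)^T$. The equality $\dim_\Omega V_\Omega z=\rho$ holds on a dense open set, and it is preserved when the components of $z$ are multiplied by non-zero scalars. Hence it holds for some $z(t)$. The linear map $u\in V_\Omega\mapsto u(z(t))$ is represented by a matrix with $2d$ rows. For each $i$, two of these rows are affine functions of $t_i$, and the others do not depend on $t_i$. Lemma \ref{frob} therefore applies to a non-zero minor of order $\rho$. It yields $\tau\in\D$ such that $x:=(\tau,1)^T$ satisfies $\dim Vx=\rho$. By Lemma \ref{generic}, $x$ is adapted.

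\paragraph{Case 3: $\F=\F_2$.} Here we count. Let $V_0$ be the space of trace zero matrices of $V$, and for $\lambda\in\D$ let $\nu_\lambda$ be the number of $M\in V_0$ with $\det M=\lambda$. For $M\in V_0$ and $z\in\D$, we have $\det(M+zI_2)=\det M+z^2$. In particular, $\nu_1=0$. Each non-adapted line is the range of a non-zero singular matrix of $V_0$. As there are $2^d+1$ lines in all, it suffices to prove that $\nu_0\leq 2^d$.

Set $\psi(\lambda):=(-1)^{\Tr\lambda}$ and $S(\gamma):=\sum_{M\in V_0}\psi(\gamma\det M)$ for $\gamma\in\D$. By the orthogonality of characters,
\begin{equation}\label{fourier}
\nu_0=\nu_0-\nu_1=2^{1-d}\sum_{\Tr\gamma=1}S(\gamma).
\end{equation}
Let $Z:=\{z\in\D: zI_2\in V\}$. Translating $M$ by $zI_2$ shows that $S(\gamma)=0$ unless $\Tr(\gamma z^2)=0$ for all $z\in Z$. The squares of the elements of $Z$ form an $\F_2$-subspace of cardinality $\card Z$ that does not contain $1$. Hence at most $2^{d-1}/\card Z$ terms of the sum in \eqref{fourier} are non-zero.

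Now fix $\gamma\neq0$. Let $U\subset\D^2$ be the image of $V_0$ under $M\mapsto(m_{1,2},m_{2,1})$, so that $\card V_0=\card Z\cdot\card U$. The polar form of $M\mapsto\Tr(\gamma\det M)$ on $V_0$ is the pull-back of the non-degenerate form $\bigl((b,c),(b',c')\bigr)\mapsto\Tr\bigl(\gamma(bc'+b'c)\bigr)$ on $\D^2$. Its radical $R$ thus satisfies $\card R\leq\card Z\cdot\card U^\bot=\card Z\cdot 2^{2d}/\card U$. Expanding the square in the usual way for Gauss sums, we find
$$S(\gamma)^2=\card V_0\sum_{M\in R}\psi(\gamma\det M)\leq\card V_0\cdot\card R\leq(\card Z)^2\,2^{2d}.$$
Then \eqref{fourier} gives $\nu_0\leq 2^{1-d}\cdot\frac{2^{d-1}}{\card Z}\cdot\card Z\cdot 2^d=2^d$.

\vskip 2mm
\noindent Proposition \ref{plane} is established, and with it Theorem \ref{main}.

\subsection{Proof of Theorem \ref{classif} for $n=2$}\label{two}

In this section and the next, $\F$ has finite cardinality $q\geq3$, $d\geq 2$, and $V$ is optimal. It suffices to show that $V$ leaves a complete flag invariant. Indeed, $V$ is then included, up to similarity, in some $H_1\vee\cdots\vee H_n$, and the dimensions are equal. Since $\alpha(n)=(nd-1)+\alpha(n-1)$, equality \eqref{count} and Theorem \ref{main} show that
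\begin{equation}\label{tight}
\text{for every adapted $x$,}\quad \dim Vx=nd-1 \ \text{ and $V^x$ is optimal.}
\end{equation}

The case $n=1$ is obvious. Let $n=2$, and let $Y$ be the orthogonal of $V$ for the form $(u,y)\mapsto\Tr(\tr(uy))$. Then $\dim Y=d+2$. For $x\neq0$, let $Y_x$ consist of the $y\in Y$ with range in $x\D$. The operator $z\mapsto x\,g(z)$ belongs to $Y$ if and only if $\Tr\circ g$ vanishes on $Vx$, and its trace is $g(x)$. As $x\notin Vx$, we obtain
\begin{equation}\label{Yx}
\dim Y_x=2d-\dim Vx\geq1, \quad\text{and $\Tr\circ\tr$ does not vanish identically on $Y_x$.}
\end{equation}

\paragraph{Step 1.} \emph{Either $\det$ vanishes on an $\F$-hyperplane of $Y$, or $\det=\theta Q$ on $Y$ for some $\theta\in\D\setminus\{0\}$ and some quadratic form $Q:Y\to\F$.}

For $t\in\Omega^d$, let $Y(t)$ be the space of those $y=(y_0,\dots,y_{d-1})\in Y_\Omega$ such that, for all $i$, the first row of $y_i$ is $t_i$ times its second row. It is the kernel of a $2d\times(d+2)$ matrix whose minors have degree at most $2$ in each $t_i$. For $\tau\in\D$ and $x=(\tau,1)^T$, we have $Y(\widehat{\tau})=(Y_x)_\Omega\neq\{0\}$. By Lemma \ref{frob}, all the minors of order $d+2$ vanish identically.

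By Proposition \ref{plane}, we may choose $\tau$ so that $x$ is adapted, and then $\dim Y_x=1$ by \eqref{tight} and \eqref{Yx}. Cramer's rule now gives a polynomial map $t\mapsto y(t)\in Y(t)$ such that $y(\widehat{\tau})$ is a non-zero multiple of an element of $Y_x$. Every component of $y(\widehat{\tau})$ has a non-zero second row. Hence, on a dense open set, each $t_i$ is a quotient of two entries of $y(t)$. The map $(s,t)\mapsto s\,y(t)$ is thus generically injective, and the closure of its image is an irreducible hypersurface of $Y_\Omega$.

For $\gamma\in\D$, the quadratic form $Q_\gamma:=\Tr(\gamma\det)$ on $Y$ extends to $\sum_i\gamma^{q^i}\det y_i$ on $Y_\Omega$, which vanishes on that hypersurface. The forms $Q_\gamma$ therefore have a non-constant common factor over $\Omega$. As greatest common divisors are unchanged by field extension, they have one over $\F$. Either they are all divisible by one non-zero linear form, or they are all proportional to one non-zero quadratic form. This gives the two alternatives.

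\paragraph{Step 2.} \emph{Some subspace of $Y$ of dimension $d+1$ has non-zero elements of rank $1$ only, all with the same range or all with the same kernel.}

The sum of two rank $1$ matrices is singular only if they have the same range or the same kernel. It follows that, in an additive group of singular $2\times2$ matrices, the non-zero elements all have the same range or all have the same kernel. This settles the first alternative of Step 1.

Assume now that $\det=\theta Q$ on $Y$. Let $b$ be the polar form of $\det$, which is a non-degenerate $\D$-bilinear form on $\Mat_2(\D)$, and let $R$ be the radical of its restriction to $Y$. Suppose first that $R$ contains a rank $1$ matrix $y$. Then every rank $1$ matrix of $Y$ shares its range or its kernel with $y$. By \eqref{Yx}, each of the $q^d$ lines other than the range of $y$ is the range of a matrix of $Y$ with kernel $\Ker y$. These matrices span a space with more than $q^d$ elements, and we are done.

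Suppose instead that $Q$ has no non-trivial zero in $R$. Then $R=\{0\}$ if $q$ is odd, and $\dim R\leq 1$ if $q$ is even. The Gram matrix of $\theta^{-1}b$ in a basis of $Y$ has entries in $\F$, and its rank is $d+2-\dim R\geq 3$. This rank is at most $4$, and it is even when $q$ is even. If it equals $4$, then $Y$ spans $\Mat_2(\D)$ over $\D$, which forces $R=\{0\}$. Hence $R=\{0\}$ in all cases, and $d=2$.

Let $T$ and $T_0$ be the numbers of projective zeros of $Q$ in $Y$ and in the $3$-dimensional space $Y^0:=Y\cap\Ker(\Tr\circ\tr)$, respectively. The zeros of $Q$ are partitioned by their ranges, and $Y_x\cap Y^0$ is an $\F$-hyperplane of $Y_x$ by \eqref{Yx}. Summing over the $q^2+1$ lines of $E$, we get $T=q^2+1+qT_0$. A non-degenerate quadric surface has $q^2+1$ or $(q+1)^2$ points, so $T_0\in\{0,2\}$. Yet a plane conic, degenerate or not, has a number of points congruent to $1$ modulo $q$. This contradiction finishes Step 2.

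\paragraph{Step 3.} Transposing $V$ if necessary, we obtain $x\neq 0$ with $\dim Y_x\geq d+1$, that is $\dim Vx\leq d-1$. Since $\dim V^x\leq d-1$ and $\dim V=3d-2$, the $u\in V$ with $u(x)=0$ and $u(E)\subset x\D$ form a space of dimension at least $d$. In a basis that starts with $x$, this means that $\D E_{1,2}\subset V$. For $M\in V$ and $\lambda\in\D$, we then have
$$0\neq\det(I_2-M-\lambda E_{1,2})=\det(I_2-M)-\lambda\,m_{2,1}.$$
Hence $m_{2,1}=0$, and $V$ leaves a line invariant. This property is preserved by transposition, so the case $n=2$ is proved.

\subsection{Proof of Theorem \ref{classif} for $n\geq3$}

We proceed by induction on $n$. Let $x$ be an adapted vector. By \eqref{tight}, $Vx$ is an $\F$-hyperplane of $E$ that does not contain $x$. Every $\F$-linear form on $E$ is the trace of a $\D$-linear form, so we can write
$$Vx=g_x^{-1}(H_x),$$
where $g_x$ is a $\D$-linear form with $g_x(x)=1$ and $H_x$ is an $\F$-hyperplane of $\D$. Both are unique, since $\Ker g_x$ is the largest $\D$-subspace of $Vx$. By induction, we can also choose a hyperplane $J_x$ of $E$ that contains $x$ and such that $J_x/x\D$ is invariant under $V^x$.

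\begin{lemma}\label{pair}
Let $x$ be adapted, and let $y\notin J_x\cup\Ker g_x$. Then $y$ is adapted, $H_y=H_x$ and $g_y(x)\,g_x(y)=1$.
\end{lemma}

\begin{proof}
Set $P:=x\D\oplus y\D$ and $V':=\{u\in V: u(E)\subset P\}$. The elements of $V$ that leave $P$ invariant form a subspace of codimension at most $2d(n-2)$, and they induce a trivial spectrum space on $E/P$. Hence
$$\dim V'\geq\alpha(n)-2d(n-2)-\alpha(n-2)=\alpha(2).$$
Let $u\in V'$ satisfy $u(x)=0$ and $u(y)\in x\D$. The induced element of $V^x$ kills the class of $y$. It also maps $J_x/x\D$ into $(J_x\cap P)/x\D=\{0\}$, so it is zero. Then $u=0$ because $x$ is adapted. It follows that restriction to $P$ is injective on $V'$, that its image $V''$ is optimal in $\End(P)$, and that $x$ is $V''$-adapted.

By Section \ref{two}, $V''$ is represented by some $H'\vee H''$ in a basis $(e,e')$ of $P$. The vector $e$ is not $V''$-adapted, so $x\notin e\D$. Every $z\in P\setminus e\D$ is $V''$-adapted, hence $V$-adapted by the injectivity of the restriction. For such a $z$, we have $e\D\oplus zH''=V''z\subset Vz$, whence $g_z(e)=0$ and $H_z=H''$. This applies to $x$, and then to $y$ because $g_x(y)\neq0$. Finally, $g_x$ and $g_y$ have the same kernel on $P$, so $g_y=g_x/g_x(y)$ on $P$.
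\end{proof}

Fix an adapted vector $x$, which exists by Proposition \ref{flag}. Let $y\notin J_x\cup\Ker g_x$. We claim that $g_y$ is proportional to $g_x$. Choose $\lambda\in\D\setminus\{0\}$ such that $w:=x+y\lambda$ lies outside $\Ker g_x$. As $w\notin J_x$, the vectors $x$, $y$ and $w$ are all adapted. Let $z$ lie outside the six hyperplanes $J_x$, $J_y$, $J_w$, $\Ker g_x$, $\Ker g_y$ and $\Ker g_w$. By Lemma \ref{pair}, the relation $g_z(w)=g_z(x)+\lambda g_z(y)$ reads
$$\frac{1}{g_w(z)}=\frac{1}{g_x(z)}+\frac{\lambda}{g_y(z)}\cdot$$
Thus the product of $g_xg_y-g_w(g_y+\lambda g_x)$ with six non-zero linear forms vanishes everywhere on $E$. This product has degree at most $8$, whereas $\card\D\geq9$. Hence $g_xg_y=g_w(g_y+\lambda g_x)$ as polynomials. By unique factorization, $g_y+\lambda g_x$ is proportional to $g_x$ or to $g_y$, and the claim follows.

Set $K:=\Ker g_x$. Let $k\in K\setminus J_x$, $\lambda\in\D\setminus\{0\}$ and $y:=x+k\lambda$. Then $y\notin J_x$ and $g_x(y)=1$, so $g_y=g_x$ and $H_y=H_x$; in other words, $Vy=Vx$. For every $u\in V$, we deduce that $g_x(u(k))\,\lambda\in H_x$. Varying $\lambda$ gives $g_x(u(k))=0$. Since $K\neq J_x$, the set $K\setminus J_x$ spans $K$, and so $K$ is invariant under $V$.

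An element of $V$ that vanishes on $K$ is determined by its value at $x$. The space induced by $V$ on $K$ therefore has dimension at least $\alpha(n)-(nd-1)=\alpha(n-1)$. By induction, it leaves a complete flag of $K$ invariant. Theorem \ref{classif} is proved.

\begin{Rem}\label{exotic}
Let $\F=\F_2$ and $d\geq2$. The matrices
$$\begin{bmatrix} a & b\\ c^2 & a+c\end{bmatrix}\quad\text{with $a,b,c\in\D$ and $\Tr b=\Tr c=1$}$$
form an affine space of dimension $3d-2=\alpha(2)$. They are invertible, since the determinant is $c^2(s^2+s+b)$ with $s=a/c$, and $\Tr(s^2+s+b)=1$. The only $\D$-line in the translation vector space is $\D I_2$. The associated optimal space thus contains no $\D$-line of rank $1$ matrices, and it is not similar to any $H_1\vee H_2$.
\end{Rem}

\subsection{Proof of Theorem \ref{triang}}

Here $\D=\F=\F_2$. For $x\in E$ and $f\in E^*$, we write $x\otimes f$ for the operator $z\mapsto f(z)\,x$, and we set $R(x):=\{f\in E^*: x\otimes f\in V\}$.

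As observed in \cite{dSPtri3}, it suffices to find $x\neq0$ with $\dim R(x)\leq1$. Indeed, the elements of $V$ that leave $\F_2x$ invariant form a subspace of codimension at most $n-1$. They induce a space of triangularizable operators on $E/\F_2x$, and the kernel of this map is $x\otimes R(x)$. Induction on $n$ then gives $\dim V\leq(n-1)+1+\binom{n}{2}=\binom{n+1}{2}$.

We start from a cubic analogue of the trace identity of \cite{MOR}. All the eigenvalues of any $u\in V$ are $0$ or $1$, so $\tr(u^3)=\tr(u)$. Summing this equality over the seven non-empty subsums of $u_1+u_2+u_3$, we obtain
\begin{equation}\label{cubic}
\tr(u_1u_2u_3)=\tr(u_1u_3u_2)\quad\text{for all $u_1,u_2,u_3\in V$.}
\end{equation}

Assume that $\dim R(x)\geq2$ for all $x\neq0$. This also holds for $x=0$, so we can choose a $2$-dimensional subspace $R'(x)$ of $R(x)$ for every $x\in E$. We will find a cycle of length three that violates \eqref{cubic}. Pick $x_1,x_2,x_3$ in $E$ uniformly and independently at random, and consider the following events:
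\begin{itemize}
\item every element of $R'(x_2)$ vanishes at $x_3$, which has probability $\frac14$;
\item every element of $R'(x_3)$ vanishes at $x_1$, which has probability $\frac14$;
\item no $f\in R'(x_1)$ satisfies $f(x_2)=1$ and $f(x_3)=0$. This means that the image of $x_2$ in the dual of $R'(x_1)$ is zero or equals that of $x_3$, which has probability $\frac7{16}$.
\end{itemize}
The probabilities add up to $\frac{15}{16}$, so some triple avoids all three events. This gives operators $u_i=x_i\otimes f_i$ in $V$ with $f_1(x_2)=f_2(x_3)=f_3(x_1)=1$ and $f_1(x_3)=0$. Then $\tr(u_1u_2u_3)=1$ and $u_1u_3=0$, which contradicts \eqref{cubic}.

\subsection{Proof of Theorem \ref{nilfree}}

Here $\D=\F=\F_q$. Assume that $V$ has dimension $\binom{n+1}{2}$ and contains no non-zero nilpotent matrix. Then every $x\neq0$ is adapted, $V^x$ contains no non-zero nilpotent operator, and $\dim V^x\geq\binom{n}{2}$ by \eqref{count}. We may therefore assume that $n=3$ and $\dim V=6$.

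Let $Y$ be the orthogonal of $V$ for the trace form, so that $\dim Y=3$. In any basis, $V$ is a complement of the space of strictly upper triangular matrices, and hence $Y$ is a complement of the space of upper triangular matrices. Thus no non-zero element of $Y$ is triangularizable. In particular, each one has at most one invariant line. On the other hand, each of the $q^2+q+1$ lines of $E$ is invariant under some non-zero element of $Y$, as this amounts to two linear conditions. Since $Y$ has $q^2+q+1$ lines, every element of $Y$ has an eigenvalue in $\F$.

The characteristic polynomial of a trace zero matrix $y$ is $t^3+Q(y)\,t-\det y$, where $Q$ is a quadratic form. Recall that every quadratic form in three variables over $\F$ has a non-trivial zero. If $q\equiv1\pmod 3$, choose $y\in Y\setminus\{0\}$ such that $Q\bigl(y-\frac{\tr y}{3}I_3\bigr)=0$. The characteristic polynomial of $y-\frac{\tr y}{3}I_3$ has the form $t^3-c$ and has a root in $\F$, so it splits. If $3$ divides $q$, the trace zero elements of $Y$ form a space of dimension at least $2$, so one of them satisfies $y\neq0$ and $Q(y)=-s^2$ with $s\in\F$. If $\lambda\in\F$ is an eigenvalue of $y$, then its characteristic polynomial is $(t-\lambda)(t-\lambda-s)(t-\lambda+s)$. In both cases $y$ is triangularizable, a contradiction.

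\begin{Rem}
The condition on $q$ cannot be dropped for $n=3$. The $\F_q$-linear endomorphism $z\mapsto az+bz^q$ of $\F_{q^3}$ has characteristic polynomial $(t-a)(t-a^q)(t-a^{q^2})-b^{1+q+q^2}$. If it is nilpotent, then $a$ has characteristic polynomial $t^3-c$ for some $c\in\F_q$. When $q\equiv2\pmod3$, this polynomial has a root in $\F_q$, which forces $a\in\F_q$, then $a=0$ and $b=0$. We leave open the case where $q\equiv 2\pmod 3$ and $n\geq4$.
\end{Rem}

\end{document}
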